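\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Non-abelian DCI-groups with $2$-generated Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ is called a DCI-group if two Cayley digraphs $\Cay(G,S)$ and $\Cay(G,T)$ are isomorphic only when an automorphism of $G$ maps $S$ to $T$. A non-abelian DCI-group is known to be a coprime direct product $A\times H$, where $A$ is abelian and $H$ is $\Alt(4)$, $\Q_8$, $\D_{2m}$ or $\Q_{4m}$ with $m$ odd and square-free. We decide which of these products are DCI-groups for every $A$ when $H$ is $\Alt(4)$ or $\Q_8$ or when $3$ divides $m$, and for every $H$ when $A$ is $2$-generated. In particular, we classify the non-abelian DCI-groups that are metacyclic or have cube-free order. The answer depends on congruences between the prime divisors of $|G|$. For the remaining products we bound the rank of $A$ in terms of $m$.
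\end{abstract}
\maketitle

\section{Introduction}

All groups and digraphs below are finite. For a subset $S$ of a group $G$ with $1\notin S$, the \emph{Cayley digraph} $\Cay(G,S)$ has vertex set $G$ and arcs $(g,sg)$, where $g\in G$ and $s\in S$. The group $G$ is a \emph{DCI-group} if $\Cay(G,S)\cong\Cay(G,T)$ always implies $T=S^\alpha$ for some $\alpha\in\Aut(G)$. We write $\D_{2m}$ for the dihedral group of order $2m$ and $\Q_{4m}$ for the generalized quaternion (dicyclic) group of order $4m$.

The problem of classifying DCI-groups goes back to \'Ad\'am~\cite{Ad} and to Babai and Frankl~\cite{BF}. Muzychuk~\cite{Mu1,Mu2} solved it for cyclic groups. Further abelian DCI-groups were found in~\cite{FK,K5}, and Wu, Qin, Yu and Gao~\cite{WQYG} gave a conditional reduction to Sylow subgroups for abelian groups of cube-free order. Building on~\cite{LLP,DMS}, P\'alfy~\cite{Pa} showed that a non-abelian DCI-group is a coprime direct product of an abelian group $A$ and one of $\Alt(4)$, $\Q_8$, $\D_{2m}$, $\Q_{4m}$, with $m$ odd and square-free. What is left of the non-abelian problem is to decide which of these products are DCI-groups. A conjecture of Kov\'acs and Muzychuk and of Dobson (see~\cite[Conjecture~1]{Pa}) predicts that it suffices for the two factors to be DCI-groups.

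Several cases with $A$ cyclic are known. Somlai~\cite{So} dealt with $\Q_8\times\Z_p$, and Kov\'acs and Somlai~\cite{KS} with $\D_{2m}$. Xie, Feng and Xia~\cite{XFX}, in their study of the DCI property at a fixed valency, left open whether $\Q_{4m}$ is a DCI-group for every odd square-free $m$; this is also Conjecture~2 of~\cite{Pa}. Dobson and Morris~\cite{DM2} recently proved it when $3\nmid m$, and also treated coprime direct products with cyclic groups.

Our first main result shows that most of the candidates with a large abelian factor fail. For distinct odd primes $p$ and $q$, put $d(p,q)=2e$, where $e$ is the least positive integer with $p^e\equiv\pm1\pmod q$. This is the dimension of a faithful irreducible $\mathbb{F}_p\D_{2q}$-module, and it is at most $q-1$.

\begin{thm}\label{main1}
Let $G$ be a non-abelian DCI-group. Then one of the following holds.
\begin{enumerate}[{\rm (a)}]
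\item $G\cong\Alt(4)$.
\item $G\cong\Q_8\times A$, where $A$ is $1$, $\Z_p$, $\Z_p^2$ or $\Z_{pq}$ for odd primes $p<q$, and in the last case $q\equiv2\pmod 3$ if $p=3$.
\item $G\cong A\times\D_{2m}$ or $A\times\Q_{4m}$, where $m>1$ is odd and square-free and $A$ is abelian of square-free exponent coprime to $2m$. Moreover, if $A$ contains $\Z_p^{d(p,q)}$ for primes $p$ and $q$ with $q\mid m$, then $m=q$ and $A\cong\Z_p^{d(p,q)}$.
\end{enumerate}
\end{thm}

The second main result is the converse in rank at most two.

\begin{thm}\label{main2}
Let $G$ be a non-abelian group whose Sylow subgroups of odd order are $2$-generated. Then $G$ is a DCI-group if and only if it is one of the groups in Theorem~\ref{main1}.
\end{thm}

Theorem~\ref{main2} applies to all non-abelian groups that are metacyclic or of cube-free order. The groups of part~(c) that it covers are those with
\begin{equation}\label{gcd}
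\gcd(m,p^2-1)=1\ \text{ for every prime $p$ with }p^2\mid|A|,
\end{equation}
together with $\Z_p^2\times\D_{2q}$ and $\Z_p^2\times\Q_{4q}$ for $q\mid p^2-1$. For instance,
\[
\Q_8\times\Z_{15},\qquad \Z_3\times\Z_5^2\times\D_{14},\qquad \Z_{13}^2\times\D_{14}
\]
are DCI-groups, while $\Q_8\times\Z_{21}$ and $\Z_3\times\Z_{13}^2\times\D_{14}$ are not. So the product conjecture has to be replaced by arithmetic conditions. The case $A=1$ answers the question on $\Q_{4m}$ above. Since $d(p,3)=2$, the two theorems also give the following, with no assumption on the rank.

\begin{cor}
The groups in parts {\rm(a)} and {\rm(b)} of Theorem~\ref{main1}, and those in part {\rm(c)} with $3\mid m$, are DCI-groups. A non-abelian DCI-group not covered by Theorem~\ref{main2} is as in part {\rm(c)} with $\gcd(m,6)=1$, and the rank of $A$ lies between $3$ and $q-1$, where $q$ is the least prime divisor of $m$.
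\end{cor}

We do not decide this last family. It involves the open problem of determining the elementary abelian DCI-groups.

The main difficulty in Theorem~\ref{main2} is that the $2$-closure does not commute with passing to a block system; see the discussion in~\cite{DM2}. We get around this by constructing a single isomorphism between two regular subgroups that also works for all the subgroups met in the induction. Some ingredients come from earlier work. Conjugating two regular subgroups until they share block systems is the method of Muzychuk~\cite{Mu3}, developed in~\cite{DMMS,DM2}. The blocks of fixed points in Lemma~\ref{induction} are the fixer blocks of~\cite{DM2}. The power argument in Lemma~\ref{lift}\,(b) is due to Schur and Wielandt~\cite{Wi}, and is used in a similar way in~\cite{WQYG}. The proof of sufficiency depends on the classification of finite simple groups through Proposition~\ref{prim}.

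Section~2 collects the tools. Sections~3 and~4 contain the proofs of Theorems~\ref{main1} and~\ref{main2}, respectively.

\section{Preliminaries}

Permutations act on the right. We write $\omega g$ for the image of a point, $X_\omega$ for its stabilizer, and $X^{(2)}$ for the largest group with the same orbits as $X$ on ordered pairs. If $G\le X$ is regular, the blocks of $X$ containing $\omega$ are the $X_\omega$-invariant sets $\omega L$ with $L\le G$. If $B$ is a maximal proper sub-block of a block $C$, the primitive group induced by $X_C$ on the translates of $B$ in $C$ is called a \emph{section} of $X$.

We write $Q=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ for $\Q_8$ and $Z$ for its centre. The automorphism $\qi\mapsto\qj\mapsto\qk\mapsto\qi$ is denoted by $\sigma$.

The first proposition combines \cite[Theorem~2]{Pa} with \cite{BF,DM1}.

\begin{pro}\label{list}
Subgroups and quotients of DCI-groups are DCI-groups. A non-abelian DCI-group has the form $A\times H$, where $H$ is $\Alt(4)$, $\Q_8$, $\D_{2m}$ or $\Q_{4m}$ with $m>1$ odd and square-free, and $A$ is abelian of square-free exponent coprime to $|H|$.
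\end{pro}

Let $G$ and $G'$ be regular groups on the same set, and let $X=\gen{G,G'}$. Call an isomorphism $\phi\colon G\to G'$ \emph{compatible} at $\omega$ if $\omega g^\phi\in\omega gX_\omega$ for all $g\in G$.

\begin{lem}\label{babai}
For any point $\omega$, the groups $G$ and $G'$ are conjugate in $X^{(2)}$ if and only if some isomorphism is compatible at $\omega$. If this holds for every two regular copies of $G$, then $G$ is a DCI-group.
\end{lem}

\begin{proof}
If $\phi$ is compatible, then $\omega g\mapsto\omega g^\phi$ conjugates $G$ to $G'$ and preserves the $X$-orbit of every pair $(\omega h,\omega gh)$. Conversely, a conjugating element can be multiplied by an element of $G'$ so as to fix $\omega$. It then induces a compatible isomorphism. The last claim follows from Babai's criterion~\cite{Ba}, because the automorphism group of a digraph is $2$-closed.
\end{proof}

A group is of \emph{type I} if it is $N\rtimes\gen t$, where $|t|$ divides $4$ and $N=A\times M$ is a $2$-generated abelian group of odd square-free exponent. Here $M$ is cyclic of order $m$ coprime to $|A|$, and $t$ centralizes $A$ and inverts $M$. A group is of \emph{type II} if it is $Q\times A$ with $A$ a $2$-generated abelian group of odd square-free exponent. These groups are metacyclic and have an abelian subgroup of index at most $2$. All their subgroups of odd order are normal.

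\begin{pro}\label{prim}
Let $D$ be a primitive group of degree other than $8$ that is not of affine type. Suppose that a transitive subgroup of $D$ is a quotient of a subgroup of a group of type I or II. Then $D$ has socle $T^\ell$ acting on $\Lambda^\ell$, where $\ell\le2$ and $T\le\mathrm{Sym}(\Lambda)$ is non-abelian simple, and one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $T=\Alt(\Lambda)$;
\item $(T,|\Lambda|)$ is $(\mathrm M_{11},12)$, $(\mathrm M_{12},12)$, $(\mathrm M_{24},24)$, $(\PSL_2(8),9)$ or $(\PSL_6(2),63)$;
\item some odd prime $p$ divides $|\Lambda|$ but not $|\mathrm{Out}(T)|$, and $T$ has cyclic Sylow $p$-subgroups.
\end{enumerate}
\end{pro}

This is read off from the classification of quasiprimitive groups with a transitive metacyclic subgroup by Li, Pan and Xia~\cite[Theorem~1.1]{LPX}, as follows. The degree is not divisible by $16$ or by the cube of an odd prime, so $\ell\le2$. In a product action, the given subgroup induces a transitive group of the same kind on $\Lambda$. The diagonal type does not occur, since there the metacyclic subgroup has no abelian subgroup of index at most $2$. For $\PSL_d(r^f)$ acting on points or hyperplanes, outside (b), take for $p$ a primitive prime divisor of $r^{df}-1$, or $p=7$ for $\PSL_3(4)$. In the other relevant almost simple cases take the largest prime divisor of $|\Lambda|$.

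We use the following elementary fact several times.
\begin{equation}\label{three}
\parbox{0.85\textwidth}{A permutation of $\mathbb F_p^2$ preserving each of three parallel classes of lines has the form $x\mapsto\lambda x+b$ with $\lambda\in\mathbb F_p$.}
\end{equation}

\begin{lem}\label{ranktwo}
Let $P$ and $P'$ be regular elementary abelian groups of degree $p$ or $p^2$ that generate a $p$-group $S$. There is an isomorphism $\phi\colon P\to P'$, compatible at $\omega$ and trivial if $P=P'$, with the following property. If proper subgroups $L<P$ and $L'<P'$ satisfy $\omega L=\omega L'$, then $\omega v^\phi=\omega v$ for all $v\in L$.
\end{lem}

\begin{proof}
Assume $P\ne P'$. Regular abelian groups are self-centralizing, so $R=P\cap P'$ is the centre of $S$ and has order $p$. The fixed points of $S_\omega\neq1$ form the block $\omega R$. Hence $S_\omega$ is transitive on every other $R$-orbit. Choose $v\in P\setminus R$ and $v'\in P'$ with $\omega v=\omega v'$. Let $\phi$ fix $R$ pointwise and send $v$ to $v'$. As $v$ and $v'$ permute the $R$-orbits in the same way, $\phi$ is compatible.

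If $\omega L=\omega L'$ with $L\ne1,R$, then $L$ and $L'$ induce the same group on $\omega L$. They centralize $R$, so they agree everywhere, and $P=P'$. Thus $L\le R$.
\end{proof}

The next lemma lifts compatibility through a direct factor. Let $G=A\times H$ and $G'=A'\times H'$ be regular, with $\gcd(|A|,|H|)=1$. Suppose that $A$ and $A'$ have the same orbits and that $\omega H=\omega H'=\Delta$. Let $U$ be the normal closure of $\gen{A,A'}$ in $\gen{G,G'}$, and let $Y=\gen{H,H'}$. For $U_\omega\le E\le U$ and $h\in H$ put
\[
Y(E)=\{y\in Y\mid (Eu)^y=Eu\text{ for all }u\in U\},\qquad E_h=\gen{U_\omega,U_{\omega h}}.
\]
The subgroups $E$ correspond to the blocks of $U$ in $\omega A$ that contain $\omega$. Call $h$ \emph{saturated} if $U_{\omega h}uU_\omega=E_huU_\omega$ for all $u\in U$.

\begin{lem}\label{lift}
With this notation the following hold.
\begin{enumerate}[{\rm (a)}]
\item An element $x\in H\cup H'$ lies in $Y(E)$ if and only if $U_{\omega x}\le E$. So $H\cap Y(E)$ and $H'\cap Y(E)$ have the common orbit $\{\delta\in\Delta\mid U_\delta\le E\}$.
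\item If $A$ is abelian, then every $h\in H$ is saturated.
\item Let $\phi\colon G\to G'$ be an isomorphism with $\omega v^\phi\in\omega vU_\omega$ for all $v\in A$. Let $h$ be saturated, and suppose that $y\in Y(E_h)$ fixes $\omega$ and maps $\omega h$ to $\omega h^\phi$. Then $\omega(hv)^\phi\in\omega hvyU_\omega$ for all $v\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x\in H$. We have $E=U_\omega(E\cap A)$, so $E^x=U_{\omega x}(E\cap A)$. Hence $x$ normalizes $E$ exactly when $U_{\omega x}\le E$. In that case $x\in Y(E)$, because $U=EA$ and $x$ centralizes $A$. The same argument applies to $H'$.

(b) The group $U\gen h$ acts on $\omega C$, where $C=A\times\gen h$ is regular and abelian, with point stabilizer $U_\omega$. Identify $\omega C$ with $C$. By Schur's theorem~\cite[Chapter IV]{Wi}, the sums of the $U_\omega$-invariant subsets span a subring of $\Z C$ closed under inversion.

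Let $Dh^j$ be invariant, with $D\subseteq A$, and let $\ell$ be a prime not dividing $|A|$. Taking $\ell$th powers modulo $\ell$ shows that $\{d^\ell\mid d\in D\}h^{j\ell}$ is invariant. Apply this in turn to the prime factors of an integer that is divisible by $|h|$ and congruent to $1$ modulo $|A|$. It follows that $D$ is invariant.

Now let $Wh$ be the orbit containing $h$, and let $Dh$ be any orbit in $Ah$. In the product of the sums of $D^{-1}$ and $Dh$, the element $h$ has coefficient $|D|$. So does every element of $Wh$, and hence $DW=D$. In particular $W$ is an invariant subgroup, so $U_\omega W$ is a group. Its conjugate $U_{\omega h}W=U_{\omega h}U_\omega$ is therefore a group, and equals $E_h$. Each double coset $U_{\omega h}uU_\omega$ has the form $U_{\omega h}D$, and $E_hD=U_{\omega h}WD=U_{\omega h}D$.

(c) Put $E=E_h$ and $\delta=\omega h^\phi$. Conjugating by $y$ gives $U_\delta uU_\omega=EuU_\omega$ for all $u\in U$. Since $v^y\in Ev$, we get
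\[
v^\phi\in U_\omega vU_\omega\subseteq Ev^yU_\omega=U_\delta v^yU_\omega .
\]
Thus $\omega(hv)^\phi=\delta v^\phi\in\delta v^yU_\omega=\omega hvyU_\omega$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}

We begin with a general construction of isomorphic Cayley digraphs.

\begin{lem}\label{twist}
Let a group $H$ act on an additive abelian group $A$. For $h\in H$ let $S_h\subseteq A$ be a union of cosets of $[A,h]$, such that $S_{h^x}=S_h^x$ for all $x\in H$ and $0\notin S_1$. In the direct product $G=A\times H$ put
\[
S=\{(s,h)\mid s\in S_h\},\qquad S^*=\{(s,h^{-1})\mid s\in S_h\}.
\]
Then $\Cay(G,S)\cong\Cay(G,S^*)$.
\end{lem}

\begin{proof}
Consider the bijection $(a,x)\mapsto(a^x,x^{-1})$. It sends the arc from $(a,x)$ to $(a+s,hx)$ to a pair whose quotient is $\bigl(((a+s)^h-a)^x,(h^x)^{-1}\bigr)$. This lies in $S^*$, since $(a+s)^h-a\in s+[A,h]\subseteq S_h$.
\end{proof}

\begin{lem}\label{bad}
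None of the following is a DCI-group:
\begin{enumerate}[{\rm (a)}]
\item $\Alt(4)\times\Z_p$, with $p\ge5$ prime;
\item $Q\times\Z_{p_1}\times\Z_{p_2}\times\Z_{p_3}$, with odd primes $p_1,p_2,p_3$, not necessarily distinct;
\item $Q\times\Z_3\times\Z_p$, with $p\equiv1\pmod3$ prime;
\item $V\times\Z_r\times\D_{2q}$ and $V\times\D_{2qr}$, where $V=\Z_p^{d(p,q)}$ and $r\ne q$ is an odd prime, with $r\neq p$ for the second group.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $V=\{1,v_1,v_2,v_3\}\lhd\Alt(4)$ and let $c$ have order $3$. Put
\[
S=\{(v_1,0),(v_2,0),(v_2,1)\}\cup(Vc\times\Z_p),
\]
and obtain $T$ by interchanging $v_1$ and $v_2$. The two digraphs are lexicographic products of a directed triangle with isomorphic Cayley digraphs of $V\times\Z_p$. An automorphism taking $S$ to $T$ fixes $Vc$, so it permutes the $v_i$ evenly. But it must interchange $v_1$ and $v_2$.

(b) Let $\qi$, $\qj$ and $\qk$ fix the first, second and third coordinate of $A=\Z_{p_1}\times\Z_{p_2}\times\Z_{p_3}$ respectively, and negate the other two. Let $S_{\pm\qi}$, $S_{\pm\qj}$ and $S_{\pm\qk}$ be defined by $a_1=\pm1$, $a_2=\pm1$ and $a_3=\pm1$. Let $S_1$ be the $Q$-orbit of $(1,1,1)$, and let $S_{-1}=\{(\pm1,0,0),(\pm1,\pm1,0)\}$. Lemma~\ref{twist} applies.

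Suppose that $(\beta,\gamma)\in\Aut(A)\times\Aut(Q)$ maps $S$ to $S^*$. If $\gamma$ acts on $\qi,\qj,\qk$ by the signed permutation matrix $\Gamma$, then $\beta$ acts on the standard generators of $A$ by $-\Gamma$. As $\beta$ fixes $S_{-1}$, the matrix $\Gamma$ is diagonal. So $\gamma$ changes an even number of signs and $\beta$ changes an odd number. Then $\beta$ does not fix $S_1$, a contradiction.

(c) Let $\nu\in\Z_p^*$ have order $3$, and let $C=\{1,\qi,\qj,\qk\}$. Then $(u^\sigma)^{-1}Cu=C$ for all $u\in Q$. In $\Z_p\times Q\times\Z_3$ put
\[
S_0=\{(\nu^e,\pm\qi^{\sigma^e},0)\mid e\in\Z_3\},\qquad
S^{\pm}=S_0\cup(\Z_p\times C^{\pm1}\times\{1\}).
\]
Consider the bijection $(x,u,n)\mapsto(\nu^{-n}x,(u^{-1})^{\sigma^{-n}},n)$. It preserves the arcs labelled by $S_0$. On an arc from $(x,u,n)$ with label in $\Z_p\times\{c\}\times\{1\}$, it replaces $c\in C$ by $(u^{-1}c^{-1}u^\sigma)^{\sigma^{-n-1}}\in C^{-1}$. So the digraphs of $S^+$ and $S^-$ are isomorphic.

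An automorphism taking $S^+$ to $S^-$ fixes $S_0$, so it permutes $\gen\qi,\gen\qj,\gen\qk$ evenly. It also maps $\{\qi,\qj,\qk\}$ to $\{-\qi,-\qj,-\qk\}$. This contradicts $\qi\qj=\qk$.

(d) Let $H=\gen{c,t}\cong\D_{2q}$, with $|c|=q$, act on $A=V\oplus\Z_r$. The action is faithful and irreducible on $V$, and is by the sign character on $\Z_r$. Choose non-zero $v,u\in V$ with $v^t=v$ and $u^t=-u$. Put
\[
S_1=(v,0)^H\cup(u,1)^H,\qquad S_{c^{\pm1}}=V\times\{\pm1\},\qquad S_{t^x}=(v^x,0)+[A,t^x]
\]
for $x\in H$, and let the other $S_h$ be empty. Lemma~\ref{twist} applies.

Suppose that $(\beta,\gamma)$ maps $S$ to $S^*$. Then $\gamma$ fixes $\{c,c^{-1}\}$, so it is inner. Each $x\in H$, acting on $A$ and by conjugation on $H$, preserves $S$, so we may assume $\gamma=1$. Now $\beta$ fixes $S_1$ and each $S_{t^x}$, and interchanges $S_c$ and $S_{c^{-1}}$. Hence it fixes $V$ and $\bigcap_x[A,t^x]=\Z_r$, and acts as $-1$ on $\Z_r$.

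Also $v^\beta=v^{c^k}\in v+[V,t]$ for some $k$. This gives $v^{c^k}+v^{c^{-k}}=2v$, so $c^k=1$. Likewise $\beta$ fixes every $v^x$, and thus $\beta=1$ on $V$. Therefore $(u,-1)\in S_1$, which means that a reflection $s$ fixes $u$. But then $st$ has odd order and negates $u$, which is impossible.

Finally let $t$ invert $\Z_r$ in the group itself, so that the group becomes $V\times\D_{2qr}$. For each reflection $s$ the set $S_s$ is a union of $\Z_r$-cosets. So $S$ and $S^*$ define the same digraphs as before, and conjugation by $\Z_r$ preserves them. Up to such a conjugation, every automorphism of the new group has the form $(\beta,\gamma)$. The same contradiction follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Write $G=A\times H$ as in Proposition~\ref{list}. If $H$ is $\Alt(4)$ or $\Q_8$, apply Lemma~\ref{bad}\,(a)--(c) to subgroups of $G$. Otherwise $G$ has the quotient $A\times\D_{2m}$. Suppose that $A$ contains $V=\Z_p^{d(p,q)}$ with $q\mid m$, and that a prime $r$ divides $m|A|/(q|V|)$. Then this quotient contains one of the groups in Lemma~\ref{bad}\,(d), a contradiction. So $m=q$ and $A=V$.
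\end{proof}

\section{Proof of Theorem~\ref{main2}}

In this section $G$ and $G'$ are isomorphic regular groups on $\Omega$ of type I or II, and $X=\gen{G,G'}$. Primed symbols denote the corresponding objects for $G'$. We are free to replace $G'$ by an $X$-conjugate. Minimizing $|X|$, we assume that the pair is \emph{reduced}, meaning that $\gen{G,G'^x}=X$ for all $x\in X$. Then
\begin{equation}\label{fix}
\parbox{0.85\textwidth}{a transitive $X$-set on which both $G$ and $G'$ have fixed points consists of one element.}
\end{equation}
The pair induced on any block system is again reduced.

\subsection{Block systems}

\begin{lem}\label{sections}
Every section of $X$ is affine of degree $r$ or $r^2$, with $r$ prime. Suppose that the section given by blocks $B\subset C$ has degree $4$. Then either $G$ is of type I and $M\not\le G_B$, or $G$ is of type II and $G_C/G_B\cong Q/Z$.
\end{lem}

\begin{proof}
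Pass to the action of $X$ on the translates of $B$, and let $K$ be its kernel on the translates of $C$.

Suppose that the degree is $8$, or that it is $4$ and the stated conclusion fails. Then $G_B$ and $G_C$ are normal in $G$, with quotient $\Z_4$ or $\Q_8$, and the same holds in $G'$. This quotient lies in $K$ and has a unique involution. A Sylow $2$-subgroup of $K$ containing it has, in each translate of $C$, exactly one system of blocks of size $2$. These blocks are the orbits of the involution. The pairings obtained from the Sylow $2$-subgroups of $K$ thus form an $X$-orbit in which $G$ and $G'$ have fixed points. By~\eqref{fix} the section is imprimitive, a contradiction.

Now suppose that the section is not affine, and use Proposition~\ref{prim}. Let $p$ be an odd prime divisor of $|\Lambda|$ in case~(a), let $p=3$ in case~(b), and let $p$ be as given in case~(c). The semiregular subgroups of order $p$ in $\mathrm{N}_{\mathrm{Sym}(\Lambda)}(T)$ lie in $T$ and are conjugate in $T$. Their class is $\Aut(T)$-invariant unless $T=\Alt(\Lambda)$ with $|\Lambda|=6$. Let $\mathcal K$ be this class, or in the exceptional case the class of Sylow $3$-subgroups, which intersect trivially. Then the normalizer in $\Aut(T)$ of any such semiregular subgroup normalizes a member of $\mathcal K$.

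The odd-order part of $G_C$ is normal in $G$, so $K\ne1$. A minimal normal subgroup of $X$ inside $K$ induces the socle of the section. It therefore has the form $T_1\times\dots\times T_k$ with $T_i\cong T$.

Let $T_i$ act non-trivially on a translate $C_1$ of $C$. The normalizer of $T_i$ in $G_{C_1}$ has index at most $2$ and is transitive on the corresponding coordinate $\Lambda$. So it has a subgroup of order $p$ that acts non-trivially on $\Lambda$. This subgroup is normal in $G$, and hence is semiregular on $\Lambda$. Consequently $\mathrm N_G(T_i)$ normalizes a member of $\mathcal K$ in $T_i$.

It follows that $G$ normalizes a product $R_1\times\dots\times R_k$ with each $R_i\le T_i$ in $\mathcal K$, and so does $G'$. These products form one $X$-orbit of size greater than $1$, contrary to~\eqref{fix}.
\end{proof}

\begin{lem}\label{step}
Let $p$ be the largest prime divisor of $|G|$. Suppose that $p\ge5$, or that $p=3$ and some maximal chain of blocks has no section of degree $4$. Write $G=P\rtimes H$ and $G'=P'\rtimes H'$ with $P$ and $P'$ Sylow $p$-subgroups. Then $P$ and $P'$ have the same orbits. Let $K$ be the kernel of $X$ on these orbits. After conjugating $G'$ by an element of $K$, the groups $H$ and $H'$ have a common orbit and $\gen{P,P'}$ is a $p$-group. If $|P|=p$, then $P$ and $P'$ lie in a normal $p$-subgroup of $X$.
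\end{lem}

\begin{proof}
By Lemma~\ref{sections}, each section in a suitable maximal chain has degree a power of $p$ or order prime to $p$. So the orbits of a $p$-subgroup of $X$ have length at most $|P|$. A Sylow $p$-subgroup containing $P$ thus has the same orbits as $P$. By~\eqref{fix}, all Sylow $p$-subgroups of $X$ have the same orbits. Hence $P$ and $P'$ have the same orbits, and $X/K$ is a $p'$-group. Let $F$ be one of these orbits.

Suppose first that $|P|=p$ or that $X_F$ is imprimitive on $F$. A regular group of degree $p$ lies in a unique Sylow $p$-subgroup of $\mathrm{Sym}(p)$. A regular $\Z_p^2$ lies in a unique Sylow $p$-subgroup of $\mathrm{Sym}(p)\wr\mathrm{Sym}(p)$. So $P$ lies in a unique Sylow $p$-subgroup of $K$, which is then normalized by $G$. The same holds for $G'$, and by~\eqref{fix} the group $X$ has a normal Sylow $p$-subgroup $S$.

By the Schur--Zassenhaus theorem, $H$ and an $S$-conjugate of $H'$ lie in a common complement $Y$. The group $Y_F$ is conjugate in $X_F$ to a complement of $S$ lying in a point stabilizer, so it fixes a point of $F$. The $Y$-orbit of that point is the required common orbit.

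Now suppose that $X_F$ induces a primitive subgroup of $\mathrm{AGL}_2(p)$. Let $V$ consist of the elements of $K$ that act as translations on every $P$-orbit. It contains a minimal normal subgroup of $X$, so it is transitive on $F$. If $V=K$, argue as above.

Otherwise let $C/V$ be a minimal normal subgroup of $X/V$ in $K/V$. It projects onto a non-trivial normal subgroup of an irreducible subgroup of $\GL_2(p)$. Since $\GL_2(p)$ has no non-abelian simple subgroup, $C/V$ is an abelian $p'$-group. A complement $C_0$ to $V$ in $C$ fixes exactly one point in each $P$-orbit. By the Frattini argument $X=V\rtimes Y$ with $Y=\mathrm N_X(C_0)$, and the fixed points of $C_0$ form a $Y$-orbit.

The $p'$-groups $H$ and $H'$ are $V$-conjugate to subgroups of $Y$, so we may assume that both lie in $Y$. As $K=V(K\cap Y)$, a further conjugation by an element of $K\cap Y$ puts $P'$ in a Sylow $p$-subgroup containing $P$.
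\end{proof}

Apply Lemma~\ref{step} to $\Omega$, then to the set of $P$-orbits, and so on for as long as its hypothesis holds. We obtain primes $p_1>\dots>p_n$, with Sylow subgroups $P_i$, and a last quotient $\Omega_*$. The regular group induced by $G$ on $\Omega_*$ is either a $2$-group, or a $\{2,3\}$-group of order divisible by $3$. In the second case every maximal chain of blocks of $\Omega_*$ has a section of degree $4$, and we call the pair \emph{exceptional}.

We may first conjugate $G'$ as we wish and select a point of $\Omega_*$. Then we carry out the conjugations of Lemma~\ref{step}, from the last quotient back to $\Omega$. None of them affects the quotients already dealt with. The outcome is a point $\omega$ lying over the selected one, and subgroups
\[
G=H_0>H_1>\dots>H_n,\qquad H_{i-1}=P_i\rtimes H_i,\qquad \Delta_i:=\omega H_i=\omega H_i',
\]
such that the conclusions of Lemma~\ref{step} hold for $P_i$ and $P_i'$ on $\Delta_{i-1}$. We identify $\Delta_i$ with the set of orbits of $P_1\cdots P_i$. This gives projections $\Omega\to\Delta_i$, equivariant for $G\to H_i$ and $G'\to H_i'$. In particular $\Delta_n=\Omega_*$.

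\subsection{Groups of type I}

Let $G$ be of type I, with $t\in H_n$. We define an isomorphism $\phi\colon G\to G'$. On each $P_i$ it is given by Lemma~\ref{ranktwo}, applied to $\omega P_i$. On $H_n$ it is defined in one of two ways, and in each case we also fix a family $\mathcal L$ of subgroups of $H_n$.

\smallskip
\noindent\textbf{The ordinary case:} $H_n=\gen t$. The pair on $\Delta_n$ is reduced, so by Sylow's theorem it generates a $2$-group, of degree at most $4$. Hence we can choose $t^\phi=t'$ to act on $\Delta_n$ as $t$ does. Let $\mathcal L$ consist of all subgroups of $\gen t$.

\smallskip
\noindent\textbf{The exceptional case.} By Lemma~\ref{sections}, $H_n=\gen{c,t}\cong\Q_{12}$ with $|c|=3$, and $\Delta_n$ has three blocks $B_0,B_1,B_2$ with section $\mathrm{Sym}(4)$. In this paragraph and the next we work on $\Delta_n$. We arrange that $t$ and $t'$ lie in a common Sylow $2$-subgroup fixing $B_0$, and select $\omega\in B_0$. Choose $t^\phi=t'$ to agree with $t$ on $B_0$, and choose $c^\phi$ to permute the blocks as $c$ does.

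The normal closure $V$ of $\gen{t^2,t'^2}$ induces the Klein group on each block. The stabilizer of all three blocks induces at least $\Alt(4)$ on $B_1$, so $V_\omega$ is trivial or transitive on $B_1$. If it is trivial, then $V$ is faithful on each block, and $t^2=t'^2$ is central. This contradicts the primitivity on $B_0$. Hence $V_\omega$ is transitive on $B_1$, and likewise on $B_2$. So the only blocks containing $\omega$ are $\{\omega\}$, $B_0$ and $\Delta_n$. Let $\mathcal L$ consist of $H_n$ and the subgroups of $\gen t$.

\smallskip
In both cases $\phi$ is an isomorphism, since $t$ and $t'$ act on $P_i$ and $P_i'$ by the same power map.

Call the elements of $G\setminus N\gen{t^2}$, and their images under $\phi$, \emph{odd}. For $J\le G$, an element of $\gen{J,J^\phi}$ is \emph{even} if it is a product of elements of $J\cup J^\phi$ with an even number of odd factors. We say that
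\begin{itemize}
\item $J$ is \emph{admissible} if $\omega J=\omega J^\phi$ and the image of $J$ in $H_n$ belongs to $\mathcal L$;
\item $J$ is \emph{good} if for each $g\in J$ some even element of $\gen{J,J^\phi}$ fixes $\omega$ and maps $\omega g$ to $\omega g^\phi$.
\end{itemize}
By construction, every $L\in\mathcal L$ is admissible and good; for $L=H_n$ in the exceptional case, use $V_\omega$. Moreover, $\mathcal L$ contains each subgroup of $L$ whose orbit through $\omega$ is a block of $\gen{L,L^\phi}$.

\begin{lem}\label{match}
In the ordinary case, let $J\le H_i$ be admissible, and let $L\le J$ and $L'\le J^\phi$ satisfy $\omega L=\omega L'$. Suppose that for each prime $q$ dividing $\gcd(m,|J|)$, the set $\omega L$ is invariant under the $q$-elements of $\gen{J,J^\phi}_\omega$. Then $L^\phi=L'$.
\end{lem}

\begin{proof}
Project $\omega L$ to $\Delta_{j-1}$ and intersect with $\omega P_j$. This gives $\omega(L\cap P_j)=\omega(L'\cap P_j')$ for each $j$. By Lemma~\ref{ranktwo}, $(L\cap N)^\phi=L'\cap N'$. If $L$ has no odd elements, the result follows by comparing orders.

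So suppose that $L$ has odd elements, and write them as $t^{\pm1}x$ with $x\in N$. If $P_j\le M$ and $P_j\not\le L$, the $P_j$-component of $x$ is the same for all of them. Call it the $j$th offset of $L$. The group $L$ is determined by $L\cap N$ and its offsets. It therefore suffices to show that corresponding offsets $c$ of $L$ and $c'$ of $L'$ satisfy $c'=c^\phi$.

If $P_j\not\le J$, then $c$ and $c'$ are the offsets of $J$ and $J^\phi$, and we are done. Let $P_j\le J$, and let $w$ be the $p_j$-part of $c^\phi c^{-1}$. Then $w$ fixes $\omega$, and so it preserves $\omega L$. On $\Delta_{j-1}$ it acts as $c^\phi c^{-1}$ and fixes each $P_j$-orbit. The projection of $\omega L$ meets each of these orbits at most once. Hence $c$ and $c^\phi$ agree on every orbit that it meets.

An odd element of $L$ sends $\omega$ to a point projecting to $\delta c$, with $\delta\in\Delta_j$. The element of $L'$ that sends $\omega$ to the same point is odd, as one sees in $\Delta_n$. Therefore $\delta c'=\delta c=\delta c^\phi$, and $c'=c^\phi$.
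\end{proof}

The following lemma is the heart of the proof.

\begin{lem}\label{induction}
Let $0\le i\le n$, and suppose that $\gcd(m,p_j^2-1)=1$ whenever $j>i$ and $|P_j|=p_j^2$. Then every admissible subgroup of $H_i$ is good.
\end{lem}

\begin{proof}
We use downward induction on $i$, the case $i=n$ being known. Let $J\le H_i=P\rtimes H$ be admissible, where $P=P_{i+1}$, $p=p_{i+1}$ and $H=H_{i+1}$.

If $J\cap P=1$, then the projection to $\Delta_{i+1}$ is injective on $\omega J$. It identifies the actions of $J$ and $J^\phi$ on $\omega J$ with those of their images in $H$ and $H'$. The image of $J$ is admissible, hence good, and so $J$ is good.

Now let $R=J\cap P\ne1$. Either $P$ is central or $R=P$, so $J=RJ_1$ with $J_1=J\cap H$. As $\omega J_1=\omega J\cap\Delta_{i+1}=\omega J_1^\phi$, the group $J_1$ is admissible, and thus good. From here on we work on $\omega J$. Let $Y=\gen{J_1,J_1^\phi}$, and let $U$ be the normal closure of $\gen{R,R^\phi}$ in $\gen{J,J^\phi}$. The elements of $U$ are even. We note that
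\begin{equation}\label{block}
\text{if $L\le J_1$ and $\omega L$ is $Y_\omega$-invariant, then $L$ is good.}
\end{equation}
Indeed, $\omega L^\phi=\omega L$ because $J_1$ is good. The projection to $\Delta_n$ has as fibres the orbits of a normal subgroup of $Y$, so it maps the block $\omega L$ to a block. Hence $L$ is admissible, and induction applies.

Let $g=hv\in J$ with $h\in J_1$ and $v\in R$.

\smallskip
\noindent\textbf{Case 1:} $P\le M$.

Here $U$ induces a group of order $p$ on each $P$-orbit. Suppose that $U_\omega$ moves $\omega h$. Take an even $y\in Y_\omega$ with $\omega hy=\omega h^\phi$. Then $U_\omega$ is transitive on the $P$-orbit that contains both $\omega gy$ and $\omega g^\phi$, as required.

Otherwise $\omega h$ lies in the block $\omega L$ formed by the fixed points of $U_\omega$ in $\omega J_1$. By~\eqref{block} we can take $y$ even in $\gen{L,L^\phi}$. On $\omega LP$ the group $U$ induces a group of order $p$, and $v^\phi$ acts as $v$. The odd elements of $L\cup L^\phi$ invert this group and the others centralize it. So $y$ centralizes it, and $\omega gy=\omega hyv=\omega g^\phi$.

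\smallskip
\noindent\textbf{Case 2:} $P$ is central.

Apply Lemma~\ref{lift} to $R\times J_1$. Lemma~\ref{ranktwo} gives $\omega v^\phi\in\omega vU_\omega$ for all $v\in R$. Put $E=E_h$ and $L=J_1\cap Y(E)$, so that $h\in L$. Then $L'=J_1^\phi\cap Y(E)$ has the same orbit through $\omega$ as $L$. It suffices to prove that $L^\phi=L'$ and that $L$ is good, for then Lemma~\ref{lift}\,(b) and~(c) finish the proof. If $E$ is $U_\omega$ or $U$, this follows from~\eqref{block}.

Otherwise $|R|=p^2$, so $\gcd(m,p^2-1)=1$. Then $3\nmid m$ and we are in the ordinary case. Let $w\in Y_\omega$ be a $q$-element with $q\mid m$. It permutes the subgroups strictly between $U_\omega$ and $U$. If there are at most two of them, it fixes each one, because $q$ is odd. If there are more, then by~\eqref{three} the group $P$ induces the unique Sylow $p$-subgroup of $U$ on $\omega P$. So $w$ acts linearly on $\omega P$, and it fixes all lines since $q\nmid|\mathrm{PGL}_2(p)|$.

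In either case $w$ normalizes $E$, and hence preserves $\omega L$. Lemma~\ref{match} gives $L^\phi=L'$. Thus $L$ is admissible, and it is good by induction.
\end{proof}

\begin{lem}\label{typeI}
Suppose that $G$ satisfies~\eqref{gcd}, or that $A\cong\Z_p^2$ and $m=q$ is a prime dividing $p^2-1$. Then $G$ and $G'$ are conjugate in $X^{(2)}$.
\end{lem}

\begin{proof}
Under~\eqref{gcd}, Lemma~\ref{induction} shows that $G$ is good, so $\phi$ is compatible.

In the second case $q<p$. So $P=P_1=A$ and $H=H_1=\gen{c,t}$ with $|c|=q$, and the admissible subgroups of $H$ are good. We apply Lemma~\ref{lift} to $P\times H$. It suffices to find, for each $h\in H$, an element $y$ as in part~(c) of that lemma. Put $L_h=H\cap Y(E_h)$. Such an element exists whenever $L_h$ is admissible. Note that $E_x\le E_h$ for all $x\in\gen h$.

Suppose that the pair is exceptional. For $h\in\gen t$ take $y=1$. The subgroups $E_{t^2}\le E_t$ are $Y_\omega$-conjugate, so they are equal and $Y_\omega$-invariant. If $h\notin\gen t$, then the $Y_\omega$-orbit of $\omega h$ contains $\omega x$ for some $x\in H$ of order $4$. Since $E_x\ge E_{t^2}$, we get $E_h\ge E_t$. Hence $L_h\ge\gen{t,h}=H$, and $L_h$ is admissible.

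Now consider the ordinary case, and suppose that some $L_h$ is not admissible. Every subgroup of $H$ other than the $\gen{tc^k}$ is determined by its order. So $L_h=\gen{tc^k}$ and $H'\cap Y(E_h)=\gen{t'(c^\phi)^{k'}}$ with $k\not\equiv k'\pmod q$.

Let $c^\phi$ act as $c^{\mu_j}$ on $\omega t^j\gen c$. Then $\mu_0=1$, and $\mu:=\mu_1=\mu_{-1}=k/k'\ne1$. The element $w=c^\phi c^{-1}\in Y_\omega$ acts on $\omega t^j\gen c$ as $c^{\mu_j-1}$. It maps $\omega L_h$ to the orbit of $H\cap Y(E_h^w)$, a subgroup of order $|t|$. That subgroup contains $t^2$, so $\mu_2=1$.

Thus $w$ permutes the $q$ sets $\omega\gen{tc^k}$ cyclically, and with them $q$ distinct subgroups $E_{tc^k}$. By~\eqref{three}, $Y_\omega$ acts linearly on $\omega P$. The element $s=t't^{-1}\in Y_\omega$ maps $\omega t^jc^k$ to $\omega t^jc^{k\mu}$ for even $j$, and to $\omega t^jc^{k/\mu}$ for odd $j$. So $[s,w]$ also permutes the $E_{tc^k}$ in a $q$-cycle.

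We claim that $E_c=U$. We have $w\in Y(E_c)$, and $w$ is non-trivial on $\omega P$, so $E_c\ne U_\omega$. If $\omega E_c$ were a line, it would be fixed by both $s$ and $w$. Then $[s,w]$ would act on $\omega P$ as a $p$-element, which is impossible. This proves the claim.

Now redefine $\phi$ on $c$ by replacing $c^\phi$ with $(c^\phi)^{1/\mu}$. If $h$ is odd or lies in $\gen{t^2}$, then $\omega h^\phi=\omega h$, and we take $y=1$. For every other $h$ we have $E_h\ge E_c=U$, so $Y(E_h)=Y$, and we take $y=s^{-1}$.
\end{proof}

\subsection{Groups of type II}

Let $Q_R$ and $Q_L$ be the groups of right and left multiplications on the set $Q$. Consider the permutations of $Q$ that preserve the pairs $\{x,-x\}$ and act on them through the Klein group. They form a $2$-group, and
\begin{equation}\label{hands}
\text{its only regular quaternion subgroups are $Q_R$ and $Q_L$.}
\end{equation}
Indeed, its elements with square $x\mapsto-x$ are the twelve left and right multiplications by elements of order $4$, and $Q_L$ commutes with $Q_R$.

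The next lemma deals with the main exceptional configuration.

\begin{lem}\label{quat}
Let $G=Q\times S$ with $S\cong\Z_3$ or $\Z_3^2$. Suppose that the orbits of $Z$ and of $Q$ are blocks of $X$, and that they define a section of degree $4$. After conjugating $G'$, there are a point $\omega$ and an isomorphism $\phi$ compatible at $\omega$ with the following property. For each $u\in Q$, the point $\omega u$ is mapped to $\omega u^\phi$ by an element that fixes $\omega$ and lies in the group generated by $Q$, $Q'$ and the $3$-elements of $X_\omega$.

Moreover, if $|S|=3$, the blocks containing a given point are its orbits under $1$, $Z$, $Q$ and $G$.
\end{lem}

\begin{proof}
Let $|S|=3$ and let $\omega L$ be a block. By primitivity, $L\cap Q$ is $1$, $Z$ or $Q$. Suppose that $S\le L\ne G$. Then $\omega LZ$ is a block with four translates. Both $G$ and $G'$ act on these as the Klein group, and so does $X$. This contradicts the primitivity of the section, and proves the last statement.

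The normal closure $U$ of $\gen{Q,Q'}$ is a $2$-group. We may assume that $Y=\gen{S,S'}$ is a $3$-group. The stabilizer in $Y$ of a $Q$-orbit fixes a point $\omega$, and so $\Delta=\omega Y=\omega S=\omega S'$. Write $(x,\delta)$ for $\delta x$, where $x\in Q$ and $\delta\in\Delta$.

By~\eqref{hands}, $Y_\omega$ acts on $\omega Q$ by automorphisms of $Q$. It acts non-trivially, by primitivity, so we may assume that it acts as $\gen\sigma$. Then each $y\in Y$ acts on each $Q$-orbit by $(x,\delta)\mapsto(x^{\sigma^e},\delta y)$ for some $e$.

Define $\phi$ on $S$ by Lemma~\ref{ranktwo}, applied to $\Delta$. We use Lemma~\ref{lift} with $Q$ and $S$ in place of $A$ and $H$. For each $h\in S$ an element $y$ as in Lemma~\ref{lift}\,(c) exists. Indeed, either $Y(E_h)=Y$, or $S\cap Y(E_h)$ is proper and $\omega h^\phi=\omega h$.

Suppose that $Q'$ acts on $\omega Q$ as $Q_R$. Then $U$ acts as $Q_R$ on every $Q$-orbit. So $U_\omega\lhd U$ and every $h$ is saturated. We take $\omega u^\phi=\omega u$ for $u\in Q$.

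Now suppose that $Q'$ acts as $Q_L$. Then $U=U_RU_L$, where the normal closures $U_R$ of $Q$ and $U_L$ of $Q'$ act on every $Q$-orbit by right and left multiplications respectively. Fix $\delta=\omega h\in\Delta$. Let the element of $S'$ that maps $\omega$ to $\delta$ act on $\omega Q$ through $\sigma^e$. The elements of $U_R$ and of $U_L$ that fix $\omega Q$ pointwise multiply $\delta Q$ by certain elements of $Q$. Let $W_\delta$ be the subgroup that these generate. The orbits of $U_\omega$ on $\delta Q$ are then the sets
\[
\{(u^{\sigma^e})^{-1}xu\mid u\in Q\}\,W_\delta,\qquad x\in Q.
\]
There are three possibilities.
\begin{itemize}
\item If $e=0$, the orbits are the preimages of the conjugacy classes of $Q/W_\delta$.
\item If $e\ne0$ and $W_\delta\ne1$, there is a single orbit.
\item If $e\ne0$ and $W_\delta=1$, the orbits are $\pm C$ or $\pm C^{-1}$, where $C=\{1,\qi,\qj,\qk\}$. We call such a point $\delta$ \emph{twisted}.
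\end{itemize}
In the first two cases the orbit of $\delta$ is a block of $U$, and all the orbits are unions of its translates, so $h$ is saturated. If no point is twisted, we take $\omega u^\phi=\omega u^{-1}$ and apply Lemma~\ref{lift}\,(c).

Suppose that some point is twisted. Let $\tau$ be the anti-automorphism of $Q$ that fixes $\qi$ and interchanges $\qj$ and $\qk$, and take $\omega u^\phi=\omega u^\tau$. For $g=hu$, choose $y\in Y_\omega$ with $\omega hy=\omega h^\phi=:\delta$. Then $\omega gy=(u^{\sigma^a},\delta)$ and $\omega g^\phi=(u^{\tau\sigma^b},\delta)$ for some $a$ and $b$. So it suffices to show that, for each $\delta$, the intersections of the $X_\omega$-orbits with $\delta Q$ are invariant under $\sigma$ and $\tau$.

This is clear if $e\ne0$. If $e=0$, it is enough that $Y_\omega\cap Y_\delta$ act non-trivially on $\delta Q$, for then $\delta(Q\setminus Z)$ lies in one orbit. That holds if $Y_\omega$ fixes $\delta$, since then $Y_\omega=Y_\delta$.

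So let $Y_\omega$ move $\delta$. By the proof of Lemma~\ref{ranktwo}, $Y$ has a unique non-trivial block $\Lambda\subset\Delta$ containing $\omega$. It is the orbit of the centre of the group induced on $\Delta$, and $\delta\notin\Lambda$.

Suppose that a point outside $\Lambda$ is twisted. Then the block $\{\epsilon\in\Delta\mid W_\epsilon=1\}$ is all of $\Delta$. So the points with $e=0$ are exactly the fixed points of $U_\omega$ in $\Delta$. They form a proper block, which lies in $\Lambda$, contrary to $\delta\notin\Lambda$.

Hence some point $\omega b=\omega b'$ of $\Lambda$ is twisted, where $b\in S$ and $b'\in S'$. Then $b'b^{-1}$ is trivial on $\Delta$ and non-trivial on $\omega Q$. A conjugate of it under $S$ is the required element.

The additional property of $\phi$ holds in all three cases. When $Q'$ acts as $Q_L$, this is because $\gen{Q,Q'}_\omega$ and $Y_\omega$ together are transitive on $\omega(Q\setminus Z)$.
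\end{proof}

\begin{lem}\label{typeII}
Let $G=Q\times A$ be as in Theorem~\ref{main1}\,{\rm(b)}. Then $G$ and $G'$ are conjugate in $X^{(2)}$.
\end{lem}

\begin{proof}
We distinguish three cases.

\smallskip
\noindent\textbf{Case 1:} the pair is not exceptional.

Then $A$ and $A'$ have the same orbits and $\omega Q=\omega Q'$, so Lemma~\ref{lift} applies to $A\times Q$. By Lemmas~\ref{typeI} and~\ref{babai}, applied to $A$ and $A'$ on $\omega A$, we can define $\phi$ on $A$ so that $\omega v^\phi\in\omega vU_\omega$ for all $v\in A$. The group $Y$ induces a $2$-group on $\omega Q$. By~\eqref{hands}, $Q'$ acts there as $Q_R$ or $Q_L$.

If two of $E_\qi,E_\qj,E_\qk$ are comparable, choose the notation so that $E_\qi\le E_\qk$. Define $\phi$ on $Q$ by $\omega\qi^\phi=\omega\qi$ and $\omega\qj^\phi=\omega\qj$. Then $\omega h^\phi=\omega h$ for all $h\in Q$, except when $Q'$ acts as $Q_L$ and $h=\pm\qk$. In that case $y=\qi^\phi\qi^{-1}\in Y(E_\qi)$ acts on $\omega Q$ as conjugation by $\qi$, and maps $\omega h$ to $\omega h^\phi$. It remains to show that $y\in Y(E_\qk)$.

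If $E_\qi\le E_\qk$, this follows from Lemma~\ref{lift}\,(a). Otherwise $A$ has three pairwise incomparable subgroups. So $A\cong\Z_p^2$, and $\omega E_\qi$, $\omega E_\qj$, $\omega E_\qk$ are distinct lines. The element $y$ normalizes all three subgroups, so by~\eqref{three} it acts on $\omega A$ as a scalar. It is trivial modulo the line $\omega E_\qi$, and hence it is trivial. Thus $y\in Y(E_\qk)$.

\smallskip
In the exceptional case write $H_n=Q\times S$. By Lemma~\ref{sections}, $\Omega_*$ has a section of degree $4$ given by subgroups $Z\times R<Q\times R$ with $R\le S$. Here $R\ne S$, since two regular Klein groups of degree $4$ coincide. If the $Q$-orbits on $\Omega_*$ are blocks, a maximal chain through them shows that Lemma~\ref{quat} applies to $\Omega_*$. This settles the cases $A=\Z_3$, and $A=\Z_3^2$ with the $Q$-orbits being blocks. Two cases remain.

\smallskip
\noindent\textbf{Case 2:} $A=\Z_3\times P$, where $|P|=p\equiv2\pmod3$.

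Put $H=H_1=Q\times\Z_3$. Define $\phi$ on $H$ by Lemma~\ref{quat}, and on $P$ by $\omega v^\phi=\omega v$. Apply Lemma~\ref{lift} to $P\times H$. Each $E_h$ is $U$ or $U_\omega$. So the orbit of $L=H\cap Y(E_h)$ is a block of $Y$, and $L$ is $1$, $Z$, $Q$ or $H$.

If $L\le Z$, take $y=1$. If $L=H$, then $Y(E_h)=Y$, and $y$ exists because $\phi$ is compatible on $H$. If $L=Q$, then $E_h=U_\omega$. The $3$-elements of $Y_\omega$ normalize the group of order $p$ induced by $U$ on $\omega P$. As $3\nmid p-1$, they act trivially on $\omega P$, and so they lie in $Y(E_h)$. The additional property in Lemma~\ref{quat} now provides $y$.

\smallskip
\noindent\textbf{Case 3:} $A=\Z_3^2$, and the $Q$-orbits are not blocks.

Here $|R|=3$. The Sylow $3$-subgroups of the kernel of $X$ on the $ZR$-orbits have orbits of length $3$. By~\eqref{fix}, $R$ and $R'$ have the same orbits. Lemma~\ref{quat} applies to the set $\overline\Omega$ of these orbits. Let $U$ be the normal Sylow $3$-subgroup of the kernel on $\overline\Omega$. The $R$-orbits fixed pointwise by $U_\omega$ form a block of $\overline\Omega$. It is the orbit of a subgroup $L$, which is $1$, $Z$, $Q$ or $G/R$.

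Suppose that $L\ge Q$. Then $U$ induces a group of order $3$ on each $QR$-orbit, so $Q$ and $Q'$ centralize $U$. Their normal closure induces a $2$-group on $\overline\Omega$, with kernel a central subgroup contained in $U$. It is therefore nilpotent, and so is a $2$-group. Its orbits are the $Q$-orbits, which are then blocks, a contradiction. Hence $L\le Z$.

Define $\phi$ on $R$ by $\omega v^\phi=\omega v$. Extend it so that it induces a compatible isomorphism on $\overline\Omega$, as Lemmas~\ref{quat} and~\ref{babai} allow. If $gR\notin L$, then $U_\omega$ is transitive on the $R$-orbit of $\omega g^\phi$, and so $\omega g^\phi\in\omega gX_\omega$.

It remains to consider $g\in zR$ when $L=Z=\gen z$. On $\omega ZR$ the groups $R$, $R'$ and $U$ induce the same group, and $v^\phi$ acts as $v$ for $v\in R$. The element $zz'$ fixes every $R$-orbit and centralizes $R$ on $\omega ZR$. So it acts there as an element of $U$, that is, as some $v\in R$. Since $z'$ has order $2$, we get $v=1$. Thus $\omega g^\phi=\omega g$, and $\phi$ is compatible.
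\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Necessity is Theorem~\ref{main1}. Conversely, $\Alt(4)$ is a DCI-group by~\cite{CL}; see also~\cite{Pa}. The groups in Theorem~\ref{main1}\,(b) are DCI-groups by Lemmas~\ref{typeII} and~\ref{babai}. Finally, let $G$ be as in Theorem~\ref{main1}\,(c) with $A$ $2$-generated. Then $G$ is of type I. Since $d(p,q)=2$ exactly when $q\mid p^2-1$, the group $G$ satisfies one of the hypotheses of Lemma~\ref{typeI}. So $G$ is a DCI-group by Lemma~\ref{babai}.
\end{proof}

\end{document}
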